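\documentclass[aps,prd,notitlepage,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\[2pt]#3&#4\end{pmatrix}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\etap}{\eta^{(\prime)}}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{$B_s\to PV$ decays beyond next-to-leading order: two-loop vertex
corrections to the flavor-singlet and electroweak penguin amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the vertex corrections for $\bar B_s^0\to PV$ decays from one to two
loops for the penguin coefficients $a_3$, $a_5$, $a_7$, $a_9$ and $a_{10}$. So
far, next-to-next-to-leading order (NNLO) results have been given for $a_1$,
$a_2$ and $a_4$. At leading power in $1/m_b$ we find that:
(a) through ${\cal O}(\alpha_s^2)$, the amplitudes of the
$(V-A)\otimes(V+A)$ operators are fixed by those of the $(V-A)\otimes(V-A)$
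operators, for any distribution amplitude and including spectator scattering;
(b) a finite two-loop renormalization, which we derive, turns this identity into
closed expressions for the kernels of the penguin operators in the standard basis;
(c) for an emitted $\omega$ or $\phi$, all two-loop penguin contractions reduce
to one real constant, which completes the singlet amplitude $\alpha_3$ at NNLO;
and (d) the new term in $\alpha_3$, about $(-1.2-1.5i)\times10^{-3}$, exceeds the
sum of the tree-level and one-loop vertex terms. It strongly affects
$\bar B_s^0\to\etap\omega$, whereas the new term in $a_7$ changes the penguin
amplitude of $\bar B_s^0\to\pi^0\phi,\etap\rho^0$ by less than $0.5\%$.
\end{abstract}
\maketitle

\section{Introduction}

Many charmless decays $\bar B_s^0\to PV$ proceed by emission of a neutral meson
$\pi^0$, $\rho^0$, $\omega$ or $\phi$. They probe the electroweak penguin
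amplitude $\alpha_{3,\rm EW}$ and the flavor-singlet penguin amplitude
$\alpha_3$, and they are coming within experimental reach~\cite{lhcb}. Both
amplitudes have a left-handed and a right-handed part. For a vector meson the two
parts of $\alpha_3$ nearly cancel, so they must be known to the same order.

The perturbative calculations stand as follows.
\begin{enumerate}
\item[(1)] The one-loop vertex functions were obtained in QCD
factorization~\cite{bbns,bn} and carried over to the perturbative QCD (PQCD)
approach~\cite{lms}. Yan, Yang, Liu and Xiao~\cite{yan} used them in their partial
next-to-leading order (NLO) study of the twenty-one $\bar B_s^0\to PV$ modes.
\item[(2)] Beneke and J\"ager~\cite{bj} computed spectator scattering at
${\cal O}(\alpha_s^2)$, for both chiralities.
\item[(3)] Bell~\cite{bell} and Beneke, Huber and Li~\cite{bhl} computed the
two-loop vertex corrections to the tree coefficients $a_{1,2}$.
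\item[(4)] The same four authors completed the QCD penguin coefficient $a_4$ at
two loops~\cite{bbhl}. There the quark and antiquark of the flavor sum end up in
different mesons, so that calculation does not give $\alpha_3$ or
$\alpha_{3,\rm EW}$.
\end{enumerate}
The recent analysis of Ref.~\cite{fang} accordingly draws on NNLO results for
$a_{1,2,4}$ and on NLO results for the rest. To our knowledge, the two-loop terms
of the right-handed coefficients $a_{5,7}$, and hence of $\alpha_3$, have not
been given.

In this paper we derive them without evaluating a new loop integral. The main
step is the identity
\begin{equation}
\cT^{L}_{\rm octet}+\cT^{R}_{\rm octet}
=\tfrac56\left(\cT^{L}_{\rm singlet}-1\right)+{\cal O}(\alpha_s^3)
\label{eq:intro}
\end{equation}
for the emission amplitudes of color-octet and color-singlet operators, stated
precisely in Sec.~\ref{sec:id}. It extends the familiar one-loop sign flip between
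the two chiralities~\cite{bbns}, and it complements the relations between tree and
left-handed electroweak penguin amplitudes~\cite{nr}.

The identity needs a renormalization scheme that respects charge conjugation of a
single quark line, which the standard schemes do not. We build one from the
open-index method of Kr\"ankl and Manashov~\cite{km}. The two-loop poles of
four-quark operators are known~\cite{bw,cmm,ggh}, most generally from
Ref.~\cite{admpv}, and Fierz-symmetric schemes exist for the left-handed
operators~\cite{bss}. What we need in addition is the finite two-loop conversion
for the penguin operators of both chiralities.

Section~\ref{sec:amp} contains the derivation, Sec.~\ref{sec:num} the numerical
results, and Sec.~\ref{sec:sum} a summary.

\section{Decay amplitudes at the NNLO level}\label{sec:amp}

\subsection{Effective Hamiltonian and known results}

For $b\to s$ transitions ($b\to d$ is analogous) we use the basis and
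$\overline{\rm MS}$ scheme of Chetyrkin, Misiak and M\"unz (CMM)~\cite{cmm}:
\begin{gather}
{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}\sum_{p=u,c}\lambda_p\Big[C_1Q_1^p+C_2Q_2^p
+\sum_{i=3}^6(C_iQ_i+C_{iQ}Q_{iQ})+\text{dipoles}\Big],\qquad
\lambda_p=V_{pb}V_{ps}^*,\\
Q_2^p=(\bar p_L\gamma^\mu b_L)(\bar s_L\gamma_\mu p_L),\quad
Q_3=(\bar s_L\gamma^\mu b_L)\sum_q\bar q\gamma_\mu q,\quad
Q_5=(\bar s_L\gamma^\mu\gamma^\nu\gamma^\rho b_L)
\sum_q\bar q\gamma_\mu\gamma_\nu\gamma_\rho q .\nonumber
\end{gather}
The operators $Q_{1,4,6}$ are their partners with color structure
$T^a\otimes T^a$, and the $Q_{iQ}$ carry a weight $\frac32e_q$ in the flavor sum.
We set $a_s=\alpha_s/4\pi$, $D=4-2\ep$, $N_c=3$ and $\beta_0=11-\frac23n_f$.

We work within the leading-power factorization formula~\cite{bbns,bn}, with the
full QCD form factor. Each coefficient is a sum $a_i=a_i^{I}+a_i^{II}$ of a vertex
term and a spectator term. For an emitted pseudoscalar (upper sign) or vector meson,
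\begin{equation}
\alpha_3=a_3\mp a_5,\qquad \alpha_{3,\rm EW}=a_9\mp a_7 .
\end{equation}
Here $a_{3,9}$ and $a_{5,7}$ multiply the factorized matrix elements of the left-
and right-handed $\bar qq$ currents. We call a diagram an emission diagram if all
four quark lines of the operator are external, and a penguin contraction
otherwise. Photon loops and penguin contractions of the $Q_{iQ}$ are not considered.

Color vectors and matrices refer to the ordered basis (singlet, octet). For the
Dirac structures let
$y^n=\gamma^{\mu_1}\cdots\gamma^{\mu_n}\otimes\gamma_{\mu_1}\cdots\gamma_{\mu_n}$,
and let $G_n$ be the same product with antisymmetrized indices. Define
\begin{equation}
g_1=y,\qquad g_3=y^3-10y,\qquad g_5=y^5-20y^3+64y .
\end{equation}
The recursion $yG_n=G_{n+1}+n(D-n+1)G_{n-1}$ gives
\begin{equation}
G_1=g_1,\qquad G_3=g_3+6\ep g_1,\qquad G_5=g_5+20\ep g_3+60\ep(1+\ep)g_1 .
\label{eq:Gg}
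\end{equation}
In four dimensions $g_5$ and its higher analogues vanish, and $g_3=6h\,g_1$, where
$h=+1$ for a left-handed and $h=-1$ for a right-handed second current. The CMM
counterterm $Z_M$ of the physical operators consists of pure poles in the basis
$g_n$ and does not depend on $h$.

We use four published results.
\begin{enumerate}
\item[(1)] The vertex terms of the tree amplitudes, Eq.~(28) of the second paper
in Ref.~\cite{bell}, can be written as $a_1^I=\cT_M\,(C_2,C_1)^T$ and
$a_2^I=\cT_M\tilde\Phi\,(C_2,C_1)^T$, with
\begin{gather}
\cT_M=\left(1+\tfrac29a_s^2W_1,\ \ \tfrac29a_sV+\tfrac29a_s^2W_8\right),
\label{eq:TM}\\
\tilde\Phi=\Phi+a_s\mat{0}{-\frac43}{6}{0}
+a_s^2\mat{0}{-\frac{49}9-\frac{10}{27}n_f}{*}{*},\qquad
\Phi=\mat{\frac13}{\frac49}{2}{-\frac13}.\label{eq:Phi}
\end{gather}
The starred entries do not enter at this order, and $\Phi$ is the color Fierz
matrix. The quantities $V,W_8,W_1$ are called $V^{(1)},V_1^{(2)},V_2^{(2)}$
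there. They are convolutions of known kernels with the distribution amplitude
$\phi(x)$ of the emitted meson.

\item[(2)] The two-loop simple pole of $Z_M$, Eq.~(9) of the same paper, acts as
$Z_M^{(2,1)}g_1=m_1g_1+m_3g_3+m_5g_5$, with
\begin{gather}
m_1=\mat{-\frac73}{-\frac{407}{36}+\frac49n_f}{-\frac{191}8+2n_f}
{-\frac{405}{16}+\frac7{12}n_f},\qquad
m_3=\mat{\frac89}{-\frac1{72}-\frac1{81}n_f}{\frac{119}{16}-\frac1{18}n_f}
{\frac{1531}{288}-\frac5{216}n_f},\nonumber\\
m_5=\mat{-\frac7{72}}{-\frac{35}{864}}{-\frac{35}{192}}{\frac1{384}} .
\label{eq:m}
\end{gather}

\item[(3)] The current with $n$ antisymmetrized Dirac matrices has the
$\overline{\rm MS}$ anomalous dimension~\cite{bg}
\begin{equation}
\gamma_n=-\tfrac83\nu\,a_s+\left[-\tfrac89\nu^2
-\left(\tfrac{68}3-\tfrac8{27}n_f\right)\nu+\tfrac{16}3\beta_0(n-1)\right]a_s^2,
\qquad \nu=(n-1)(n-3).\label{eq:BG}
\end{equation}

\item[(4)] For $n_f=5$, the two-loop mixing of $Q_1,\dots,Q_6$ into $Q_5$
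is~\cite{cmm}
\begin{equation}
\gamma^{(1)}_{i5}=\left(\tfrac{134}{243},\ \tfrac{56}{81},\ \tfrac{400}{81},\
\tfrac{269}{486},\ \tfrac{23836}{81},\ -\tfrac{14324}{243}\right).\label{eq:g5}
\end{equation}
\end{enumerate}

\subsection{A symmetric renormalization scheme}

Until Sec.~\ref{sec:pen} we consider emission diagrams only. Number the fields
$\bar s,b,\bar q,q$ as legs $1,\dots,4$. On legs 1 and 3, let $T_i^a$ and
$\Sigma_i^{\mu\nu}$ multiply the vertex from the left by $T^a$ and
$\frac12[\gamma^\mu,\gamma^\nu]$. On legs 2 and 4 they multiply it from the right,
with a minus sign. Color and Lorentz invariance mean
$\sum_iT_i=\sum_i\Sigma_i=0$, so a product over one pair of legs equals that over
the complementary pair. For $\alpha=t,s,u$ and $j=2,3,4$ respectively, put
\begin{equation}
\tau_\alpha=T_1\cdot T_j,\qquad X_\alpha=\Sigma_1\cdot\Sigma_j-(D-1)(D-4).
\end{equation}
Then $\sum\tau_\alpha=-C_F$ and $\sum X_\alpha=12+4\ep-8\ep^2$. We shall need
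\begin{equation}
w=\tau_s+\tau_u=\mat{0}{0}{0}{-\frac32},\quad
\Delta=\tau_s-\tau_u=\mat{0}{\frac49}{2}{\frac56},\quad
\kappa=\frac{\tau_t-\tau_u}2=\mat{-\frac23}{\frac19}{\frac12}{\frac23},
\label{eq:col}
\end{equation}
as well as $N=[w,\Delta]$ and
$\Omega=\sum\tau_\alpha^2-C_F^2=\frac12\Delta^2+\frac5{12}w$.

Following Ref.~\cite{km}, we renormalize the product of the four fields with open
indices and contract with the vertex afterwards. The Green functions are finite
before the contraction. Four-dimensional Dirac and Fierz identities therefore hold
for the renormalized operators. This remains true after any finite renormalization
that is polynomial in $\tau_\alpha$ and $X_\alpha$.

In Feynman gauge, a gluon between legs $i$ and $j$ has the pole
$-a_s\,T_i\cdot T_j\,(4+\Sigma_i\cdot\Sigma_j)/4\ep$. The constant cancels against
field renormalization. Since the renormalization group fixes the double pole, the
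counterterm can be chosen as
\begin{equation}
Z=1+\frac{a_s}{\ep}A+a_s^2\left[\frac{A^2-\beta_0A}{2\ep^2}+\frac B\ep\right],
\qquad A=\frac12\sum_\alpha\tau_\alpha X_\alpha .\label{eq:Z}
\end{equation}

The form of $B$ is strongly constrained. After tensor reduction, a two-loop pole
has at most eight Dirac matrices, an even number on each leg, contracted in pairs.
Antisymmetrizing on each leg leaves the identity and structures of ranks $(2,2)$,
$(4,4)$, $(4,2,2)$, $(2,2,2)$ and $(2,2)\times(2,2)$. The last arises only from
two independent loops. With $S_{ij}=\Sigma_i\cdot\Sigma_j$, and up to lower
structures, these are $S_{ij}$, $S_{ij}^2$, $\{S_{ij},S_{ik}\}$,
$[S_{ij},S_{ik}]$ and $S_{ij}S_{kl}$. Likewise, commutation relations and Casimir
values alone reduce each color factor to a polynomial of degree at most two in the
$\tau_\alpha$.

In terms of $T_i$ and $\Sigma_i$ the Feynman rules do not distinguish the legs,
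and the counterterms do not depend on masses. Thus $B$ is invariant under
permutations of $s,t,u$. Polynomials of degree at most two in three noncommuting
variables with a fixed sum contain the trivial representation of $S_3$ twice, the
doublet twice and the sign representation once. There are therefore
$2^2+2^2+1=9$ invariants:
\begin{gather}
B=\sum_\alpha\left(\rho_\alpha X_\alpha+\sigma_\alpha\Pi_\alpha\right)
+b_7+b_8\Omega+\chi\,[X_s,X_u],\qquad \Pi_\alpha=X_\alpha(X_\alpha-12),
\label{eq:B}\\
\rho_\alpha=b_1\tau_\alpha+b_2\tau_\alpha^2,\qquad
\sigma_\alpha=b_3\tau_\alpha+b_4\tau_\alpha^2+b_5+b_6\Omega,\qquad
\chi=b_9[\tau_s,\tau_u]=-\tfrac12b_9N .\nonumber
\end{gather}
Terms of order $\ep$ in the $b_k$ are finite polynomial renormalizations, so we
take the $b_k$ independent of $\ep$. This defines the symmetric scheme. Note that
the formal substitution $\tau_s=\tau_u=0$, $\tau_t=-C_F$ removes exactly the
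diagrams in which gluons connect the two quark lines. We call it the factorized
limit.

\subsection{Conversion to the CMM scheme}

We have $X_s=y^2-(D-2)^2$ and $X_tG_n=-4(n-1)(D-n-1)G_n$. Put $Y=y^2-10$. Then
Eq.~(\ref{eq:Gg}) gives
\begin{gather}
X_s=6+Y+8\ep-4\ep^2,\qquad X_u=6-Y-4\ep-4\ep^2-X_t,\nonumber\\
Yg_1=g_3,\qquad Yg_3=g_5+36g_1,\qquad X_tg_1=0,\qquad
X_tg_3=16\ep g_3+96\ep^2g_1,\label{eq:act}\\
X_tg_5=32(1+\ep)g_5+(640\ep+320\ep^2)g_3+(1920\ep+3840\ep^2)g_1 .\nonumber
\end{gather}
In this basis expand $A=A_0+\ep A_1+\ep^2A_2+\dots$ and $B=B_0+\ep B_1+\dots$, using
\begin{equation}
A=\tfrac12\Delta Y+3w+\ep U_1-2\ep^2w+\kappa X_t,\qquad
U_1=3\Delta+w=\mat{0}{\frac43}{6}{1}.
\end{equation}
In particular $A_1g_1=U_1g_1$ and $A_1g_3=U_3g_3$, with $U_3=U_1+16\kappa$.

The two schemes are related by $Z_M=ZR$, where
$R=1+a_sR^{(1)}+a_s^2R^{(2)}$ is regular at $\ep=0$. Requiring $Z_M$ to contain
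only poles gives $R^{(1)}=-(A-A_0)/\ep$, and at the next order
\begin{align}
Z_M^{(2,1)}&=B_0-\tfrac12[A_0,A_1]-\tfrac12\beta_0A_1,\label{eq:pole}\\
R^{(2)}\big|_{\ep=0}&=\tfrac12A_1^2+\tfrac12[A_0,A_2]+\tfrac12\beta_0A_2-B_1 .
\label{eq:R2}
\end{align}
We now determine the $b_k$ in three steps.

\emph{Step 1.} Equations~(\ref{eq:m}) and (\ref{eq:pole}) yield
\begin{equation}
B_0g_1=\left[\left(\tfrac{167}{16}-\tfrac{n_f}6\right)w-\tfrac{21}8\Delta^2\right]g_1
+\left[\left(\tfrac5{24}-\tfrac{n_f}{36}\right)\Delta-\tfrac{13}{16}\{w,\Delta\}\right]g_3
-\left[\tfrac{15}{128}w+\tfrac7{64}\Delta^2\right]g_5 .
\end{equation}
With $\theta=\tau_s^2+\tau_u^2=\frac12\Delta^2-\frac34w$, Eq.~(\ref{eq:B}) gives
for the same quantity
\begin{equation}
(6b_1w+6b_2\theta+b_7+b_8\Omega)\,g_1
+\left(b_1\Delta+\tfrac12b_2\{w,\Delta\}\right)g_3
+(b_3w+b_4\theta+2b_5+2b_6\Omega)\,g_5 .
\end{equation}
These twelve equations have rank seven. They are consistent, with the solution
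\begin{gather}
b_1=\tfrac5{24}-\tfrac{n_f}{36},\qquad b_2=-\tfrac{13}8,\qquad b_5=b_7=0,\qquad
b_8=\tfrac92,\nonumber\\
b_3=-\tfrac9{32}-\tfrac73b_6,\qquad b_4=-\tfrac7{32}-2b_6 .
\end{gather}
Since $b_5=b_7=0$, we have $Zg_1=g_1$ in the factorized limit, for every $D$.

\emph{Step 2.} In the factorized limit $G_n$ is a product of two currents, and
$X_t=4\nu+8(n-1)\ep$. The two-loop anomalous dimension of one current is then
\begin{equation}
2B_0-\beta_0A_1=8\nu\,(C_F^2b_2-C_Fb_1)+32\nu(\nu-3)(C_F^2b_4-C_Fb_3)
+4C_F\beta_0(n-1).
\end{equation}
The $\nu^2$ term of Eq.~(\ref{eq:BG}) fixes $b_6=\frac1{32}$, so that
$b_3=-\frac{17}{48}$ and $b_4=-\frac9{32}$. The other two terms then agree.

\emph{Step 3.} From Eq.~(\ref{eq:act}), the ${\cal O}(\ep)$ parts of the Dirac
operators in $B$ act as follows, up to structures that vanish in four dimensions:
\begin{equation}
\begin{array}{c|ccccccc}
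 &X_s&X_t&X_u&\Pi_s&\Pi_t&\Pi_u&[X_s,X_u]\\ \hline
g_1&8g_1&0&-4g_1&16g_3&0&24g_3&16g_3\\
g_3&\ 8g_3\ &\ 16g_3\ &\ -20g_3\ &\ 576g_1\ &\ -192g_3\ &\ 2784g_1+640g_3\ &\ 1344g_1+640g_3
\end{array}
\end{equation}
Write $R^{(2)}g_n=r_{1n}g_1+r_{3n}g_3$ at $\ep=0$, again dropping such structures.
Equation~(\ref{eq:R2}) gives
\begin{align}
r_{11}&=\tfrac12U_1^2-24\kappa\Delta-\beta_0w-8\rho_s+4\rho_u,\nonumber\\
r_{31}&=\tfrac12N-16\sigma_s-24\sigma_u-16\chi,\nonumber\\
r_{13}&=54N-960\kappa\Delta+48\beta_0\kappa-576\sigma_s-2784\sigma_u-1344\chi,
\label{eq:r}\\
r_{33}&=\tfrac12U_3^2+24\Delta\kappa-80\kappa\Delta-\beta_0w-8\rho_s-16\rho_t
+20\rho_u+192\sigma_t-640\sigma_u-640\chi .\nonumber
\end{align}
In the symmetric scheme we may now set $g_3=6h\,g_1$. A CMM operator with Dirac
structure $g_n$ and color vector $\bm c$ therefore equals the symmetric-scheme
operator with structure $g_1$ and color vector $R_{nh}\bm c$, where
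\begin{equation}
R_{1h}=1-a_sU_1+a_s^2(r_{11}+6h\,r_{31}),\qquad
R_{3h}=6h\,(1-a_sU_3+a_s^2r_{33})+a_s^2r_{13}.\label{eq:Rh}
\end{equation}

The Fierz identity is exact in the symmetric scheme, so
$\tilde\Phi=R_{1+}^{-1}\Phi R_{1+}$. The one-loop term of this product is $-2N$,
as in Eq.~(\ref{eq:Phi}). The first row of its two-loop term is
\begin{equation}
\left(-24-128b_9,\ \ -\tfrac{13}9+\tfrac{64}3b_9-\tfrac{10}{27}n_f\right).
\end{equation}
The first entry fixes $b_9=-\frac3{16}$, and the second then reproduces
$-\frac{49}9-\frac{10}{27}n_f$. All constants are now known, and
\begin{align}
r_{11}&=\mat{\frac19}{\frac{127}{54}+\frac2{27}n_f}{-\frac{521}{12}+\frac13n_f}
{-\frac{97}{24}-\frac{17}{18}n_f},&
r_{31}&=\mat{\frac{35}{18}}{-\frac19}{\frac{11}2}{\frac{25}{144}},\nonumber\\
r_{13}&=\mat{-402+\frac{64}3n_f}{204-\frac{32}9n_f}{-810-16n_f}
{-\frac{1347}4-\frac{64}3n_f},&
r_{33}&=\mat{141-\frac{16}{27}n_f}{-\frac{1729}{54}+\frac{14}{81}n_f}
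{-\frac{217}{12}+\frac79n_f}{\frac{1217}{72}-\frac{19}{54}n_f}.\label{eq:rnum}
\end{align}

Three results that were not used above provide checks.
\begin{enumerate}
\item[(1)] In the factorized limit, Eq.~(\ref{eq:r}) gives
$1-a_sU_3+a_s^2r_{33}=1+\frac{32}3a_s+(\frac{920}9-\frac{16}{27}n_f)a_s^2$. This is
the inverse square of the finite renormalization of the axial
current~\cite{larin}.
\item[(2)] For $n_f=5$,
\begin{equation}
6-R_{1+}^{-1}R_{3+}=a_s\mat{-64}{\frac{32}3}{48}{64}
+a_s^2\mat{-\frac{3584}9}{\frac{2656}{27}}{\frac{1760}3}{\frac{3908}9},
\end{equation}
which are the finite counterterms of the evanescent operators
$g_3-6g_1$~\cite{ggh}.
\item[(3)] The emission part of the two-loop CMM anomalous dimension is
$4B_0-2[A_0,A_1]-2\beta_0A_1$, with each factor restricted to $g_1,g_3$. For
$n_f=5$, its entries for the mixing of $Q_3,\dots,Q_6$ into $Q_5$ are
\begin{equation}
\left(\tfrac{32}9,\ -\tfrac{49}{162},\ \tfrac{1708}9,\ -\tfrac{6692}{81}\right),
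\label{eq:g5cc}
\end{equation}
in agreement with the mixing among the $Q_{iQ}$~\cite{hlmw}.
\end{enumerate}

\subsection{The relation between the two chiralities}\label{sec:id}

Let $\cT_h[\phi]$ be the row vector of emission amplitudes of the singlet and
octet operators $g_1$ with chirality $h$ in the symmetric scheme, with the
$q\bar q$ pair forming the emitted meson. It includes the vertex and spectator
terms, and it equals $(1,0)$ at tree level. Let $\bar\phi(x)=\phi(1-x)$. We claim
that, through ${\cal O}(\alpha_s^2)$,
\begin{equation}
\cT_+[\phi]=\left(1+\cE,\ \ \cF+\tfrac5{12}\cE\right),\qquad
\cT_-[\bar\phi]=\left(1+\cE,\ \ -\cF+\tfrac5{12}\cE\right),\label{eq:id}
\end{equation}
with the same $\cE$ and $\cF$ in both. This implies Eq.~(\ref{eq:intro}).

\emph{Proof.} The vertex kernel follows from matching the renormalized amplitude
$b\to s[q\bar q]$ through two loops. The hard spectator kernel follows from
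$b\to sg[q\bar q]$ through one loop, and the jet function multiplying it is common
to all operators~\cite{bj}. In both amplitudes the pair is a color singlet. We use
a nondimensional infrared regulator that treats $q$ and $\bar q$ alike.

The second amplitude has the single color structure $T^a$. Projecting onto it
turns each color factor into that of a diagram for the first amplitude with one
more loop. In both cases, then, every diagram and counterterm has a color factor
of degree at most two in $w$ and $\Delta$. The singlet projection selects the
first row, and the first row of $w$ vanishes. The sum of all terms is thus
\begin{equation}
(1,0)\left[k_0+k_1\Delta+k_2\,\Delta w+k_3\Delta^2\right],
\end{equation}
where the $k_j$ do not depend on the color of the vertex. The term $k_0$ is the
factorized limit. There $Zg_1=g_1$, so $k_0$ is the matrix element of a product of
two QCD currents and contributes exactly $(1,0)$ to $\cT_h$.

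Now apply charge conjugation to the $q$ line, that is, exchange legs 3 and 4. This
maps the set of diagrams, and the counterterm $Z$, onto themselves. It sends
$\Delta\to-\Delta$, $x\to1-x$ and $\gamma_\mu P_L\to-\gamma_\mu P_R$. The
factorized matrix elements onto which we match transform in the same way, so the
last sign drops out. The kernels for $h=-$ therefore follow from those for $h=+$
by $x\to1-x$ and $k_{1,2}\to-k_{1,2}$.

Finally, by Eq.~(\ref{eq:col}) the first rows of $\Delta$, $\Delta w$ and
$\Delta^2$ are $(0,\frac49)$, $(0,-\frac23)$ and $\frac89(1,\frac5{12})$. This
gives Eq.~(\ref{eq:id}), with $\cF$ coming from $k_{1,2}$ and $\cE$ from $k_3$,
and completes the proof.

The vertex parts follow by solving $\cT_+R_{1+}=\cT_M$:
\begin{gather}
\cF^I=\tfrac29\left(a_sf_1+a_s^2f_2\right),\qquad \cE^I=\tfrac29a_s^2e_2,
\label{eq:FE}\\
f_1=V+6,\qquad e_2=W_1+6V-17,\qquad
f_2=W_8-\tfrac5{12}W_1-\tfrac32V+\tfrac{11}2-\tfrac13n_f .\nonumber
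\end{gather}
Put $c_1=C_3+10C_5$ and $c_8=C_4+10C_6$. The emission parts of the penguin
coefficients at NNLO are then
\begin{equation}
a_{3}=\cT_+\left[R_{1+}\binom{c_1}{c_8}+R_{3+}\binom{C_5}{C_6}\right],\qquad
a_{5}=\cT_-\left[R_{1-}\binom{c_1}{c_8}+R_{3-}\binom{C_5}{C_6}\right].
\label{eq:main}
\end{equation}
Replacing $C_i$ by $C_{iQ}$ gives $a_9$ and $a_7$. Replacing also $\cT_+$ by
$\cT_+\Phi$ in the first formula gives $a_{10}$. In that Fierz-crossed ordering
the right-handed operators become scalar ones and do not contribute at leading
twist. Table~\ref{tab:k} lists the resulting vertex terms.

As a one-loop check, the scheme of Refs.~\cite{bbns,yan} has the evanescent
structure $g_3-h(6-4\ep)g_1$, so its conversion factor is
\begin{equation}
1-a_s(U_1-2h\Delta).\label{eq:ndr}
\end{equation}
This gives the known vertex functions $V_{3,9}=f_1[\phi]-2$ and
$V_{5,7}=-f_1[\bar\phi]-10$ used in Ref.~\cite{yan}.

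\subsection{Penguin contractions for $\omega$ and $\phi$}\label{sec:pen}

Gluonic penguin contractions create a flavor-singlet $q\bar q$ pair, so they can
contribute to $\alpha_3$ but not to $\alpha_{3,\rm EW}$. Through
${\cal O}(\alpha_s^2)$, at most two gluons join this pair to the rest of the
diagram. A color-singlet pair is then even under charge conjugation and cannot
form a vector meson. The same holds for the chromomagnetic operator and all other
gluonic operators.

The four-quark penguin counterterms need more care, because the CMM scheme breaks
this symmetry. The one-loop counterterm is a multiple of $Q_4$. This operator
couples to the $q$ line like a gluon, so its insertion with one more gluon is
even, for every $D$. The two-loop counterterm enters at tree level. Its $q$ line
has at most three Dirac matrices, so its color-singlet part is
\begin{equation}
a_s^2\,(z_{i1}g_1+z_{i3}g_3)
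=a_s^2\left[(z_{i1}-6\ep z_{i3})\,G_1+z_{i3}G_3\right]
\end{equation}
for the operator $Q_i$, with pure poles $z_{i1}$ and $z_{i3}$. The structure $G_3$
is even and $G_1$ is odd. All other odd contributions are already finite, so the
poles multiplying $G_1$ must cancel. What remains is $-6$ times the simple-pole
residue of $z_{i3}$.

This residue is $\zeta_i/4$, where $\zeta_i$ is the penguin part of
$\gamma^{(1)}_{i5}$. Indeed, in the standard formula
$\gamma^{(1)}=4Z_{QQ}^{(2,1)}-2Z_{QE}^{(1,1)}Z_{EQ}^{(1,0)}$~\cite{cmm}, where $E$
denotes the evanescent operators, the penguin part of the second term feeds only
$Q_4$. We obtain $\zeta_i$ by subtracting Eq.~(\ref{eq:g5cc}) from the last four
entries of Eq.~(\ref{eq:g5}). Since $Q_3$ contributes 2 to $\alpha_3(V)$, the
whole effect of the penguin contractions is
\begin{equation}
\delta_P=-3a_s^2\sum_i\zeta_iC_i=-\frac{a_s^2}{81}\left(134C_1+168C_2+336C_3
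+208C_4+25392C_5+5752C_6\right).\label{eq:dP}
\end{equation}
It is real and independent of the quark masses. Hence
$\alpha_3^u(V)=\alpha_3^c(V)$ through NNLO.

For these mesons $\bar\phi=\phi$. Adding Eqs.~(\ref{eq:main}) and (\ref{eq:dP})
with $n_f=5$, we obtain
\begin{align}
\alpha_3^I(V)={}&2c_1+\tfrac83a_s\,(C_6f_1-c_8)
+a_s^2\Big[\tfrac49\left(c_1+\tfrac5{12}c_8\right)e_2+\tfrac83C_6f_2
-\tfrac{56}9(6C_5+5C_6)f_1\nonumber\\
&\qquad+\tfrac29c_1+\tfrac{49}9c_8-\tfrac{1772}3C_5+\tfrac{3352}9C_6\Big]+\delta_P,
\label{eq:a3}\\
\alpha_3^{II}(V)={}&2\left(c_1+\tfrac5{12}c_8\right)\cE^{II}
+12\left[C_6-a_s\left(14C_5+\tfrac{35}3C_6\right)\right]\cF^{II}.\nonumber
\end{align}

\section{Numerical results}\label{sec:num}

All numbers below follow by direct substitution into the formulas above. We use
the asymptotic distribution amplitude and $m_c/m_b=0.3$. At $\mu=m_b$,
Ref.~\cite{bell} gives
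\begin{equation}
V=V_0=-22.5-9.425i,\qquad W_8=-178.38-349.44i,\qquad W_1=322.19+320.94i .
\end{equation}
At other scales, with $L=\ln(\mu^2/m_b^2)$, one adds to these $-6L$,
$(\frac{29}3V_0+\frac{251}6)L-29L^2$ and $(21-6V_0)L+18L^2$, respectively.

\begin{table}[tb]
\caption{Coefficient of $C_i$ in the emission parts of $a_3^I$ and $a_5^I$ at
$\mu=m_b$, order by order in $a_s$. The same numbers multiply $C_{iQ}$ in $a_9^I$
and $a_7^I$. The left-handed entries for $Q_{3,4}$ are the tree kernels of
Ref.~\cite{bell}.}\label{tab:k}
\begin{ruledtabular}
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{left-handed}&\multicolumn{3}{c}{right-handed}\\
&$1$&$a_s$&$a_s^2$&$1$&$a_s$&$a_s^2$\\ \hline
$Q_3$&1&0&$71.6+71.3i$&1&0&$4.3+46.2i$\\
$Q_4$&0&$-5-2.09i$&$-39.6-77.7i$&0&$2.33+2.09i$&$76.6+126.6i$\\
$Q_5$&16&64&$1784+1242i$&4&$-64$&$-1000+285i$\\
$Q_6$&0&$-90.67-33.51i$&$-413-1108i$&0&$20+8.38i$&$935+641i$
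\end{tabular}
\end{ruledtabular}
\end{table}

We take $\mu=4.2$~GeV, the pole mass $m_b=4.8$~GeV, $\alpha_s=0.224$, and the NNLO
Wilson coefficients~\cite{eos}
\begin{equation}
C_{1,\dots,6}=(-0.29064,\ 1.01030,\ -0.006162,\ -0.087304,\ 0.0004285,\ 0.0011581).
\end{equation}
Then $f_1=-14.90-9.42i$, $f_2=-215.8-438.4i$ and $e_2=139.4+249.3i$.

For spectator scattering we scale the $\pi\pi$ values of Ref.~\cite{bhl} by a
factor $\hat r$, which is $r_{\rm sp}/0.445$ in the notation of that paper. The
twist-2 terms are $a_1^{II}=-\hat r\,(0.048+0.027i)$ and
$a_2^{II}=\hat r\,(0.163+0.051i)$. Using
$R_{1+}(C_2,C_1)^T=(1.021,-0.396)^T$, we solve for
\begin{equation}
\cE^{II}=-\hat r\,(0.017+0.017i),\qquad \cF^{II}=\hat r\,(0.084+0.032i).
\end{equation}
The customary twist-3 term $0.067\hat r$ in $a_2$ has the color factor $\Delta$.
We include it by adding $0.031\hat r$ to $\cF^{II}$. Equation~(\ref{eq:a3}) becomes
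\begin{equation}
10^3\alpha_3(V)=-3.75+[2.78-0.52i]_{\text{1-loop}}-[1.20+1.45i]_{\text{2-loop}}
+\hat r\,(2.3+1.4i).\label{eq:a3num}
\end{equation}
The two-loop entry includes $10^3\delta_P=-0.50$.

For the electroweak penguins we use the NLO coefficients
$C_{7,\dots,10}/\alpha=(-0.011,0.060,-1.254,0.223)$ with
$\alpha=1/129$~\cite{bbns}, converted with Eq.~(\ref{eq:ndr}). This gives
\begin{align}
a_9/\alpha&=-1.229-0.051i+\hat r\,(0.073+0.032i),\nonumber\\
a_7/\alpha&=0.013+0.009i-\hat r\,(0.014+0.004i).
\end{align}
The matrix elements here are of NNLO, but the real parts still lack the NNLO terms
of these four Wilson coefficients.

Five modes do not involve $a_4$ or $a_6$. For ideal $\omega$--$\phi$ mixing their
branching ratios are
\begin{equation}
{\cal B}(\bar B_s^0\to M_1M_2)=\frac{\tau_{B_s}G_F^2\,p^3}{8\pi}
|\lambda_c|^2f_{M_2}^2F_{M_1}^2
\left|P+\frac{\lambda_u}{\lambda_c}(a_2+P)\right|^2 ,
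\end{equation}
where $p$ is the final-state momentum and $M_2$ is the emitted meson. One has
$P=\frac32\alpha_{3,\rm EW}$ for $\pi^0\phi$ and $\etap\rho^0$, and
$P=2\alpha_3+\frac12\alpha_{3,\rm EW}$ for $\etap\omega$~\cite{bn}. We use
$a_2=0.010-0.127i+\hat r\,(0.230+0.051i)$~\cite{bhl} and the reference values
\begin{gather}
\tau_{B_s}=1.52~{\rm ps},\quad |\lambda_c|=0.0408,\quad
\lambda_u/\lambda_c=0.0205\,e^{-i66^\circ},\quad
f_{\pi,\rho,\omega}=(0.130,\,0.209,\,0.195)~{\rm GeV},\nonumber\\
F_\phi=0.39,\qquad (F_\eta,F_{\eta'})=0.30\,(-\sin39.3^\circ,\ \cos39.3^\circ).
\end{gather}
The form factors $F_{M_1}$ cancel in the CP asymmetries. The results are given in
Table~\ref{tab:br}.

\begin{table}[tb]
\caption{CP-averaged branching ratios and direct CP asymmetries. Values in
parentheses omit the two-loop vertex terms of $\alpha_3$ and $a_7$. The PQCD
columns are the NLO central values of Ref.~\cite{yan}, which also contain
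annihilation.}\label{tab:br}
\begin{ruledtabular}
\begin{tabular}{l|cccc|cccc}
&\multicolumn{4}{c|}{${\cal B}\ (10^{-8})$}
&\multicolumn{4}{c}{${\cal A}^{\rm dir}\ (\%)$}\\
Mode&$\hat r=0.5$&$\hat r=1$&$\hat r=1.5$&PQCD
&$\hat r=0.5$&$\hat r=1$&$\hat r=1.5$&PQCD\\ \hline
$\pi^0\phi$&16.5&14.2&13.3&11&31&26&18&49\\
$\eta\rho^0$&10.1&8.9&8.5&11&31&26&17&38\\
$\eta'\rho^0$&14.0&12.4&11.8&19&31&26&17&54\\
$\eta\omega$&2.7 (1.0)&1.5 (1.2)&2.3 (3.3)&11&71 (76)&74 ($-45$)&$-3$ ($-68$)&$-36$\\
$\eta'\omega$&3.7 (1.4)&2.1 (1.6)&3.2 (4.5)&35&71 (76)&74 ($-45$)&$-3$ ($-68$)&$-24$
\end{tabular}
\end{ruledtabular}
\end{table}

We make the following observations.
\begin{itemize}
\item[(1)] The two-loop term in Eq.~(\ref{eq:a3num}) has modulus
$1.9\times10^{-3}$, against $1.1\times10^{-3}$ for the sum of the two lower
orders. The even amplitude $\cE$ first appears at ${\cal O}(\alpha_s^2)$. Only
then does the largest penguin coefficient $C_4$ generate a strong phase in
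$\alpha_3(V)$.
\item[(2)] The two-loop term opposes spectator scattering. At $\hat r=1$ it moves
$10^3\alpha_3(V)$ from $1.3+0.9i$ to $0.1-0.5i$. Keeping only the spectator part
of the ${\cal O}(\alpha_s^2)$ correction is therefore a poor approximation.
\item[(3)] For $\bar B_s^0\to\etap\omega$, the new terms multiply the rates by
$2.7$, $1.3$ and $0.7$ at the three values of $\hat r$. At $\hat r=1$ they reverse
the sign of the direct CP asymmetry.
\item[(4)] The two-loop term of $a_7$ is $(0.002+0.004i)\,\alpha$, which is
$0.4\%$ of $|\alpha_{3,\rm EW}|$. The modes $\pi^0\phi$ and $\etap\rho^0$ are thus
stable against it.
\item[(5)] The shift of $\alpha_3(V)$ also enters $K^0\phi$, $K^0\omega$ and
$\etap\phi$. It is about $6\%$ of $|a_4|\approx0.03$.
\item[(6)] Table~\ref{tab:br} shows the size of the short-distance correction and
is not a full error analysis. Annihilation, $\omega$--$\phi$ mixing and photon
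loops are omitted, and the first two can compete with the small $\etap\omega$
amplitude. We have not recomputed the $k_T$-dependent integrals of
Ref.~\cite{yan}, so the table is not an NNLO calculation in PQCD.
\end{itemize}

\section{Summary}\label{sec:sum}

We have carried the vertex corrections to the flavor-singlet and electroweak
penguin coefficients in $\bar B_s^0\to PV$ decays to two loops. The results apply
equally to $B_{u,d}$ decays.
\begin{itemize}
\item[(1)] Through ${\cal O}(\alpha_s^2)$, the right-handed emission amplitudes
follow from the left-handed ones by Eq.~(\ref{eq:id}).
\item[(2)] Equations~(\ref{eq:rnum}), (\ref{eq:FE}) and (\ref{eq:main}) give the
two-loop emission parts of $a_{3,5,7,9,10}$ in the CMM scheme, for any
distribution amplitude.
\item[(3)] For $\omega$ and $\phi$ the penguin contractions reduce to the
constant~(\ref{eq:dP}), and Eq.~(\ref{eq:a3}) is the complete leading-power
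$\alpha_3(V)$ at NNLO in QCD. The new term is as large as the amplitude known
before.
\item[(4)] Together with Refs.~\cite{bj,bell,bhl,bbhl}, and apart from the
electroweak loops excluded in Sec.~\ref{sec:amp}, the leading-power kernels are
now known at ${\cal O}(\alpha_s^2)$ for thirteen of the twenty-one modes. Four of
the others are pure annihilation decays. The remaining four involve $\etap$
emission, which has additional gluonic terms~\cite{bnsinglet}. Those terms and the
power-suppressed coefficients $a_{6,8}$ are not improved here.
\end{itemize}

\end{document}
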